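\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\setlist[enumerate]{topsep=2pt,itemsep=1pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{coroC}{Corollary C}
\newtheorem*{theoremD}{Theorem D}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Gr}{\textup{Gr}}
\newcommand{\Val}{\textup{Val}}
\newcommand{\V}{\textup{V}}
\newcommand{\dH}{d_{\mathcal H}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

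\begin{center}
{\LARGE\bfseries Metrics from valuations, by elementary means}\\[8pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Cutler and Deaton attach a pseudometric $D_\phi$ to a valuation $\phi$ on compact convex sets, give four criteria for it to be a metric, and compare its topology with that of the Hausdorff distance. We give short proofs of these results. The four criteria come from one set inclusion. A compactness argument then shows that, once $D_\phi$ is a metric, it always induces the Hausdorff topology, so no analysis of cases is needed. The related question of Besau and Hoehner is answered with a homothety. Finally, we give an elementary proof of the one deep result behind the original arguments, the theorem of Bernig and Fu that the homogeneous components of a monotone valuation are monotone.
\end{abstract}

\tableofcontents

\section{Introduction}

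The space $\K^n$ of nonempty compact convex subsets of $\R^n$ carries several natural distances. The standard one is the \emph{Hausdorff distance}, given in terms of support functions by
\[
\dH(K,L)=\max_{u\in S^{n-1}}|h_K(u)-h_L(u)|.
\]
Others come from a valuation $\phi$, through the expressions
\[
\Delta_\phi(K,L):=\phi(K)+\phi(L)-2\phi(K\cap L),\qquad
\rho_\phi(K,L):=2\phi(\conv(K\cup L))-\phi(K)-\phi(L).
\]
Let $\V_1,\dots,\V_n$ be the intrinsic volumes. Then $\Delta_{\V_n}$ is the symmetric difference metric, studied by Shephard and Webster \cite{SW65}, and $\rho_{\V_1}$ is a multiple of the mean width metric of Florian \cite{Flo89}. For all other indices the triangle inequality fails \cite{Flo89,BHK21}. One is left to ask
\begin{enumerate}[label=(\arabic*)]
\item how to obtain a metric from each $\V_j$, or from a more general valuation, and
\item which topology this metric induces.
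\end{enumerate}
Cutler and Deaton \cite{CD25} answered both questions with the following construction.

\begin{defn}[\cite{CD25}]
A comparable chain from $K$ to $L$ is a sequence $K=K_0,K_1,\dots,K_N=L$ in $\K^n$ in which, of any two consecutive sets, one contains the other. Its cost is $\sum_{i=1}^N|\phi(K_i)-\phi(K_{i-1})|$, and $D_\phi(K,L)$ is the infimum of the costs of all such chains.
\end{defn}

The purpose of this paper is to simplify the proofs of their two answers. Section \ref{s:back} fixes notation; in particular, $\K^n_k$ consists of the sets of dimension at least $k$, and $\phi_j$ is the $j$-homogeneous component of $\phi$. After two bounds for $D_\phi$ in Section \ref{s:basic}, we prove in Section \ref{s:metric} the main theorem of \cite{CD25}.

\begin{theoremA}[\cite{CD25} Theorem A]
For monotone $\phi\in\Val$, the pseudometric $D_\phi$ is a metric
\begin{enumerate}[label=(\roman*)]
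\item on $\K^n_n$, if $\phi_n\not\equiv0$;
\item on $\K^n$, if $\phi_1(K)=\int_{S^{n-1}}h_K\,d\mu$ for a finite nonnegative Borel measure $\mu$ of full support;
\item on $\K^n_k$, where $1\le k\le n$, if
\begin{equation}\label{crofton}
\phi(K)=\sum_{j=0}^n\int_{\Gr_{n,j}}f_j(H)\vol_j(\pi_HK)\,d\nu_j(H)
\end{equation}
for integrable functions $f_j\ge0$ with $f_k>0$;
\item on $\K^n$, if $\phi(K)=\vol(G+K)$ for some $G\in\K^n_n$.
\end{enumerate}
\end{theoremA}

In \cite{CD25} the measure in (ii) is a mixed area measure and the valuation in (iii) is smooth. Neither property is used here. Section \ref{s:top} shows that the answer to the second question follows from the answer to the first.

\begin{theoremB}
Let $\phi\in\Val$ be monotone and $0\le k\le n$. Whenever $D_\phi$ is a metric on $\K^n_k$, it induces the Hausdorff topology there, and it is intrinsic.
\end{theoremB}

Intrinsicness is \cite{CD25} Theorem D, and we prove it in the same way. The topological statement is proved in \cite{CD25} Theorem 6.1 separately for each case of Theorem A, and in case (ii) only when $\mu$ has a positive continuous density. Theorems A and B together give their Corollaries B and G.

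\begin{coroC}
Let $\phi\in\Val$ be monotone, nonconstant and $\textup{SO}(n)$-invariant, and let $k\ge1$ be the least index with $\phi_k\not\equiv0$. Then $D_\phi$ is a metric inducing the Hausdorff topology on $\K^n_k$, and on all of $\K^n$ if $k=1$. This applies in particular to $\phi=\V_k$.
\end{coroC}

The proof of this corollary in \cite{CD25} passes through the metrics of Besau and Hoehner \cite{BH24},
\[
\delta_j(K,L):=c_{n,j}\int_{\Gr_{n,j}}\vol_j(\pi_HK\,\triangle\,\pi_HL)\,d\nu_j(H),
\]
and needs an answer to their Open Question 2.2. Our proof does not, but the answer (\cite{CD25} Section 6.2) also has a short proof.

\begin{theoremD}
Let $1\le j\le n$, $K\in\K^n_j$ and $K_i\in\K^n$. Then $\delta_j(K_i,K)\to0$ if and only if $\dH(K_i,K)\to0$.
\end{theoremD}

We end Section \ref{s:top} by deducing the rest of \cite{CD25} Theorem 6.1. The results of that paper on closed forms, properness and singularity types are not revisited.

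\subsection*{Relation to earlier work}

The plan for Theorem A, which is to bound the cost of each step of a chain by a quantity satisfying a triangle inequality, is that of \cite{CD25}. Our four lower bounds are one-sided versions of theirs. The savings are in three places.

First, cases (i) and (ii) depend in \cite{CD25} on the monotonicity theorem of Bernig and Fu \cite{BF11}, which carries their difficulty. The proof in \cite{BF11} approximates $\phi$ by smooth valuations, represents these by differential forms on the sphere bundle, and applies the Rumin operator. The representation is a theorem of Alesker \cite{Ale06}, who derived it from his irreducibility theorem and the Casselman--Wallach theorem; see \cite{HK25} for another approach. Appendix \ref{s:app} replaces all of this by three short lemmas. Second, the topological results of \cite{CD25} use the convergence theorems of \cite{SW65} and \cite{Flo89}, together with a quantitative study of projections. We use only Blaschke's selection theorem, in the manner of the usual proof that a Riemannian distance induces the manifold topology. Third, Theorem D is reduced to the inequality (\ref{homothety}). No result of \cite{CD25}, \cite{BH24} or \cite{BF11} is assumed.

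\section{Background on valuations}\label{s:back}

\subsection{Valuations and intrinsic volumes}

We give $\K^n$ the Hausdorff topology. Closed bounded subsets of $\K^n$ are compact, by Blaschke's selection theorem, and each set $\K^n_k=\{K:\dim K\ge k\}$ is open. A \emph{valuation} is a map $\phi:\K^n\to\R$ with $\phi(K)+\phi(L)=\phi(K\cup L)+\phi(K\cap L)$ whenever $K\cup L$ is convex, and we put $\phi(\varnothing)=0$. The continuous translation-invariant valuations form the space $\Val$. We call $\phi$ \emph{monotone} if $0\le\phi(K)\le\phi(L)$ for $K\subseteq L$.

Write $B^n$ for the unit ball, $\Gr_{n,j}$ for the Grassmannian of $j$-dimensional subspaces, $\nu_j$ for its Haar probability measure, and $\pi_H$ for orthogonal projection onto $H$. The intrinsic volumes are given by Kubota's formula
\begin{equation}\label{kubota}
\V_j(K)=c_{n,j}\int_{\Gr_{n,j}}\vol_j(\pi_HK)\,d\nu_j(H),
\end{equation}
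where $c_{n,j}>0$ is a normalizing constant. In particular $\V_1(K)$ is a positive multiple of the mean of $h_K$ over the sphere.

\subsection{Homogeneous components}

We use two classical results, both of which can be found in \cite{Sch14} Sections 6.3 and 6.4.

\begin{prop}[McMullen]\label{mcmullen}
Every $\phi\in\Val$ is a sum $\phi_0+\dots+\phi_n$, where $\phi_j\in\Val$ is $j$-homogeneous and $\phi_0$ is constant. For $j\ge1$ we have $\phi_j(K)=\bar\phi_j(K,\dots,K)$ for a continuous symmetric function $\bar\phi_j:(\K^n)^j\to\R$ that is Minkowski linear in each argument.
\end{prop}

\begin{prop}[Hadwiger]\label{hadwiger}
Every $n$-homogeneous element of $\Val$ is a multiple of volume. Every $\textup{SO}(n)$-invariant element of $\Val$ is a linear combination of $\V_0,\dots,\V_n$.
\end{prop}

The next statement is \cite{BF11} Theorem 2.12. It is proved from Proposition \ref{mcmullen} in Appendix \ref{s:app}.

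\begin{prop}[Bernig--Fu]\label{bf}
If $\phi\in\Val$ is monotone, then so is each $\phi_j$. Hence
\begin{equation}\label{component}
\phi_j(L)-\phi_j(K)\le\phi(L)-\phi(K)\quad\text{whenever }K\subseteq L.
\end{equation}
\end{prop}

\section{Two bounds for $D_\phi$}\label{s:basic}

From now on $\phi\in\Val$ is monotone. Chains can be reversed and concatenated, so $D_\phi$ is a pseudometric. The chain $K,\conv(K\cup L),L$ gives
\begin{equation}\label{upper}
D_\phi(K,L)\le\rho_\phi(K,L),
\end{equation}
and the right side tends to $0$ as $\dH(K,L)\to0$ with $K$ fixed. By the triangle inequality, $D_\phi$ is therefore continuous in the Hausdorff topology. The lower bound is as follows.

\begin{lemma}\label{lower}
Let $(\Omega,m)$ be a measure space. Assign to each $K\in\K^n$ a measurable set $T(K)\subseteq\Omega$ so that
\[
T(K)\subseteq T(L)\quad\text{and}\quad m\big(T(L)\setminus T(K)\big)\le\phi(L)-\phi(K)\quad\text{whenever }K\subseteq L.
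\]
Then $m\big(T(L)\setminus T(K)\big)\le D_\phi(K,L)$ for all $K,L\in\K^n$.
\end{lemma}

\begin{proof}
For any chain from $K$ to $L$ we have $T(L)\setminus T(K)\subseteq\bigcup_i\big(T(K_i)\setminus T(K_{i-1})\big)$. The $i$-th set is empty if $K_i\subseteq K_{i-1}$, and otherwise it has measure at most $\phi(K_i)-\phi(K_{i-1})$.
\end{proof}

\section{Criteria for metricity}\label{s:metric}

A convex body is the closure of its interior. So, for compact convex sets $A,B$ in any Euclidean space,
\begin{equation}\label{positive}
\operatorname{int}B\ne\varnothing\ \text{ and }\ B\not\subseteq A\quad\Longrightarrow\quad\vol(B\setminus A)>0.
\end{equation}
We need a version of this for projections.

\begin{lemma}\label{shadows}
Let $K\in\K^n$ and $L\in\K^n_k$, with $k\ge1$ and $L\not\subseteq K$. Then $\vol_k(\pi_HL\setminus\pi_HK)>0$ for all $H$ in a subset of $\Gr_{n,k}$ of positive measure.
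\end{lemma}

\begin{proof}
Choose $u$ with $h_L(u)>h_K(u)$. The set of $H$ with $h_L(\pi_Hu)>h_K(\pi_Hu)$ is open and contains every $H\ni u$, so it has positive measure. For these $H$ we have $\pi_HL\not\subseteq\pi_HK$. By (\ref{positive}), it remains to see that $\dim\pi_HL=k$ for almost every $H$. Take linearly independent $v_1,\dots,v_k\in L-L$, and realize $H$ as the span of independent standard Gaussian vectors $w_1,\dots,w_k$. The determinant $\det(\langle v_a,w_b\rangle)$ is a nonzero polynomial in the $w_b$, so it is almost surely nonzero, and then the vectors $\pi_Hv_a$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Theorem A]
Let $K\ne L$ lie in the stated class, labelled so that $L\not\subseteq K$. Then $h_L>h_K$ on a nonempty open subset of $S^{n-1}$. In each case Lemma \ref{lower} shows that $D_\phi(K,L)>0$.
\begin{enumerate}[label=(\roman*)]
\item By Propositions \ref{hadwiger} and \ref{bf}, $\phi_n=c\vol$ with $c>0$. By (\ref{component}) we may take $T(M)=M$ and $m=c\vol$. The bound is $c\vol(L\setminus K)$, which is positive by (\ref{positive}).

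\item By (\ref{component}) we may take $T(M)=\{(u,t)\in S^{n-1}\times\R:t\le h_M(u)\}$ and $dm=d\mu\,dt$. The bound is $\int\max\{h_L-h_K,0\}\,d\mu$, which is positive because $\mu$ has full support.

\item Every summand of (\ref{crofton}) is monotone, so we may take $T(M)=\{(H,y):H\in\Gr_{n,k},\ y\in\pi_HM\}$ and $dm=f_k(H)\,dy\,d\nu_k(H)$, where $dy$ is Lebesgue measure on $H$. The bound is $\int f_k(H)\vol_k(\pi_HL\setminus\pi_HK)\,d\nu_k(H)$, which is positive by Lemma \ref{shadows}.

\item Take $T(M)=G+M$ and $m=\vol$. The set $G+L$ has interior points, and it is not contained in $G+K$ because $h_G+h_L>h_G+h_K$ somewhere. The bound is positive by (\ref{positive}).\qedhere
\end{enumerate}
\end{proof}

\section{The induced topology}\label{s:top}

\subsection{Metricity determines the topology}

For $A\subseteq B$ the path $t\mapsto(1-t)A+tB$, $0\le t\le1$, is continuous and increasing under inclusion, as one sees from support functions. Joining consecutive sets in this way turns every comparable chain into a continuous path in $\K^n$.

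\begin{proof}[Proof of Theorem B]
Hausdorff convergence implies $D_\phi$-convergence by (\ref{upper}). For the converse, fix $K\in\K^n_k$ and any $\epsilon>0$ so small that the sphere
\[
\Sigma:=\{M\in\K^n:\dH(K,M)=\epsilon\}
\]
lies in $\K^n_k$. The function $D_\phi(K,\cdot)$ is continuous and positive on the compact set $\Sigma$, so it is at least some $a>0$ there.

Suppose that $\dH(K,L)\ge\epsilon$. The path of any chain $K_0,\dots,K_N$ from $K$ to $L$ meets $\Sigma$, at a set $M$ nested between some $K_{i-1}$ and $K_i$. As $\phi$ is monotone, the chain costs at least as much as $K_0,\dots,K_{i-1},M$, and so at least $a$. Thus $D_\phi(K,L)<a$ implies $\dH(K,L)<\epsilon$, and the topologies agree.

For intrinsicness we follow \cite{CD25}. Given a chain joining $K,L\in\K^n_k$, consider the chain $K,\,K_0+\eta B^n,\dots,K_N+\eta B^n,\,L$. Its path stays in $\K^n_k$, and its cost tends to the original cost as $\eta\to0^+$. The $D_\phi$-length of this path is at most that cost, since along each piece the increments of $\phi$ have one sign and telescope.
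\end{proof}

\begin{proof}[Proof of Corollary C]
By Propositions \ref{hadwiger} and \ref{bf}, $\phi=\sum_jc_j\V_j$ with all $c_j\ge0$ and $c_k>0$. Theorem A (iii) applies by (\ref{kubota}), and Theorem A (ii) applies if $k=1$. Now use Theorem B.
\end{proof}

\subsection{The metrics of Besau and Hoehner}

As Besau and Hoehner observed, the issue in Theorem D is to show that the $K_i$ are uniformly bounded.

\begin{proof}[Proof of Theorem D]
Put
\[
e(K,L):=c_{n,j}\int_{\Gr_{n,j}}\vol_j(\pi_HL\setminus\pi_HK)\,d\nu_j(H),
\]
so that $\delta_j(K,L)=e(K,L)+e(L,K)$. We have $e(K,M)\le e(K,L)+e(L,M)$ and $e(K,L)\le\V_j(\conv(K\cup L))-\V_j(K)$. Hence $e$ is continuous, which proves the ``if'' part. By Lemma \ref{shadows},
\begin{equation}\label{zero}
e(K,L)=0\ \text{ and }\ \dim L\ge j\quad\Longrightarrow\quad L\subseteq K.
\end{equation}
Let $x\in L$ and $0\le t\le1$. The homothety $g(z)=(1-t)z+tx$ maps $L$ into itself, so $e(L,gK)\le e(gL,gK)=(1-t)^je(L,K)$. The triangle inequality for $e$ now gives
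\begin{equation}\label{homothety}
e\big(K,(1-t)K+tx\big)\le\delta_j(K,L).
\end{equation}

Assume that $\delta_j(K_i,K)\to0$. If the $K_i$ were not uniformly bounded, then along a subsequence we could choose $x_i\in K_i$ with $|x_i|\to\infty$ and $x_i/|x_i|\to v\in S^{n-1}$. Apply (\ref{homothety}) with $L=K_i$, $x=x_i$ and $t=1/|x_i|$. In the limit $e(K,K+v)=0$, so $K+v\subseteq K$ by (\ref{zero}), which is impossible for compact $K$.

The sequence $K_i$ is therefore relatively compact. Each of its limit points $L$ satisfies $e(L,K)=e(K,L)=0$. By (\ref{zero}) we get $K\subseteq L$, hence $\dim L\ge j$, and then $L\subseteq K$. So $K_i\to K$.
\end{proof}

\subsection{Other notions of convergence}

The following corollary contains all the implications of \cite{CD25} Theorem 6.1. In each part, both the sequence and its limit lie in the stated class. The comparisons with $\Delta_\phi$ in the proof are those of \cite{CD25}.

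\begin{coro}
Let $\phi\in\Val$ be monotone.
\begin{enumerate}[label=(\alph*)]
\item On $\K^n$, $\dH$-convergence implies $\rho_\phi$-convergence, which implies $D_\phi$-convergence. In each case of Theorem A, the three are equivalent on the class given there.
\item If $\phi_1\equiv0$, then $\Delta_\phi$-convergence implies $D_\phi$-convergence on $\K^n$.
\item Let $k\ge1$ and $H\in\Gr_{n,k}$, and suppose that $\phi_k=c\vol_k$ on the compact convex subsets of $H$, with $c>0$. On those of dimension $k$, $\Delta_\phi$-convergence implies $\dH$-convergence, and the converse holds if $\phi=\phi_k$.
\end{enumerate}
\end{coro}

\begin{proof}
Part (a) follows from (\ref{upper}) and Theorems A and B.

For (b) we show that $D_\phi\le\Delta_\phi$. If $K\cap L\neq\varnothing$, use the chain $K,K\cap L,L$. Otherwise use $K,\{x\},[x,y],\{y\},L$ with $x\in K$ and $y\in L$. The function $s\mapsto\phi(s[x,y])$ is affine by (\ref{affine}) below, so $\phi([x,y])=\phi_0+\phi_1([x,y])=\phi_0$. The cost is thus $\phi(K)+\phi(L)-2\phi_0\le\Delta_\phi(K,L)$.

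For (c), Proposition \ref{bf} gives $\Delta_\phi(K,L)\ge\Delta_{\phi_k}(K,L)=c\vol_k(K\triangle L)$, with equality if $\phi=\phi_k$. Apply Theorem D in the space $H$ with $j=k$.
\end{proof}

\appendix

\section{Monotonicity of the homogeneous components}\label{s:app}

We prove Proposition \ref{bf}. Like Bernig and Fu, we show that the first variation of $\phi_j$ is nonnegative and integrate along a Minkowski interpolation. We obtain the sign in a different way: it is easy to find at a zonoid, the first variation is local, and every smooth body is locally a zonoid.

Here a \emph{zonoid} is a Hausdorff limit of finite sums of segments. A body $K$ is \emph{smooth} if $h_K$ is $C^\infty$ away from the origin and its Hessian at each $u\in S^{n-1}$ is positive definite on $u^\perp$. Smooth bodies are dense in $\K^n$ (\cite{Sch14} Section 3.4). Functions on $S^{n-1}$ are extended $1$-homogeneously to $\R^n$. If $K$ is smooth and $f\in C^\infty(S^{n-1})$, then $h_K+tf$ is a support function for small $|t|$, so $f$ is a difference of support functions. We identify sets with their support functions and extend $\bar\phi_j$ multilinearly to such differences.

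\begin{lemma}[Zonoids]\label{zonoid}
Let $\phi\in\Val$ be monotone and $1\le j\le n$. If $f=h_L-h_K\ge0$ and $Z$ is a zonoid, then $\bar\phi_j(f,Z,\dots,Z)\ge0$.
\end{lemma}

\begin{proof}
Let $M\in\K^n$, $v\in\R^n$ and $s,t\ge0$. The sets $M+[0,sv]$ and $M+[sv,(s+t)v]$ have union $M+[0,(s+t)v]$ and intersection $M+sv$. So, for every segment $I$,
\begin{equation}\label{affine}
\phi(M+(s+t)I)+\phi(M)=\phi(M+sI)+\phi(M+tI),
\end{equation}
and by continuity $s\mapsto\phi(M+sI)$ is affine. For segments $I_2,\dots,I_j$, the polynomial
\[
p(t,s_2,\dots,s_j):=\phi\Big(tL+\sum_is_iI_i\Big)-\phi\Big(tK+\sum_is_iI_i\Big),\qquad t,s_i\ge0,
\]
is therefore affine in each $s_i$. It is nonnegative because $K\subseteq L$, and it vanishes at $t=0$. The coefficient of $s_2\cdots s_j$ in $p$ is $q(t)=\lim_{s\to\infty}s^{1-j}p(t,s,\dots,s)$, so $q\ge0$ and $q(0)=0$. Hence
\[
0\le q'(0)=j!\,\bar\phi_j(f,I_2,\dots,I_j).
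\]
The lemma follows by multilinearity and continuity.
\end{proof}

The next lemma is a simple form of Alesker's theorem that Goodey--Weil distributions are supported on the diagonal \cite{Ale00}. The argument with maxima and minima is familiar in that context; see also \cite{Kno21}.

\begin{lemma}[Locality]\label{local}
Let $n\ge2$, let $K$ be smooth, and let $0\le f\in C^\infty(S^{n-1})$. If $Z\in\K^n$ satisfies $h_Z=h_K$ on a neighborhood of $\supp f$, then $\bar\phi_j(f,K,\dots,K)=\bar\phi_j(f,Z,\dots,Z)$.
\end{lemma}

\begin{proof}
First, if $A,B\in\K^n$ and $\min\{h_A,h_B\}$ is convex, then $A\cup B$ is convex. Otherwise, after a translation, $0\in\conv(A\cup B)\setminus(A\cup B)$. The open sets $\{h_A<0\}$ and $\{h_B<0\}$ would then be nonempty and disjoint, although their union is convex and hence connected. For such $A$ and $B$ the valuation property reads
\[
\phi_j(\max\{h_A,h_B\})+\phi_j(\min\{h_A,h_B\})=\phi_j(h_A)+\phi_j(h_B).
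\]

For small $t>0$ the function $h_K+tf$ is convex. So is $h_Z+tf$: it is continuous, near each nonzero point it equals $h_K+tf$ or $h_Z$, and every segment is a limit of segments avoiding the origin. Let $g=\max\{h_K,h_Z\}$, and let $h$ be either $h_K$ or $h_Z$. Since $h\le g$ with equality on $\supp f$, we have $\max\{h+tf,g\}=g+tf$ and $\min\{h+tf,g\}=h$. Therefore
\[
\phi_j(h+tf)-\phi_j(h)=\phi_j(g+tf)-\phi_j(g).
\]
The right side is the same for both choices of $h$, and the derivative of the left side at $t=0$ is $j\,\bar\phi_j(f,h,\dots,h)$.
\end{proof}

Weil \cite{Wei77} showed that a body can be locally a zonoid without being one. We need the fact that all smooth bodies are locally zonoids. It comes from the classical decomposition into plane waves, and we claim no priority for it.

\begin{lemma}[Local zonoids]\label{loczon}
Let $n\ge2$, let $K$ be smooth, and let $u\in S^{n-1}$. There is a zonoid $Z$ with $h_Z=h_K$ near $u$.
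\end{lemma}

\begin{proof}
Put $g(y)=h_K(u+y)$ for $y\in u^\perp\cong\R^{n-1}$, so that $\nabla^2g(0)$ is positive definite. Multiplying by a cutoff function and expanding in a Fourier series gives
\[
g(y)=\sum_{\xi\in\mathbb Z^{n-1}}a_\xi\cos(\langle\xi,y\rangle+\theta_\xi)\quad\text{for }|y|<1,\qquad a_\xi\ge0,\quad\sum_\xi a_\xi|\xi|^3<\infty.
\]
Hence, for $|y|<\eta<1$,
\[
\nabla^2g(y)=\Big[\nabla^2g(0)-\eta\sum_\xi a_\xi|\xi|\,\xi\otimes\xi\Big]
+\sum_\xi a_\xi\Big(\eta|\xi|+\cos\theta_\xi-\cos(\langle\xi,y\rangle+\theta_\xi)\Big)\,\xi\otimes\xi.
\]
The coefficients in the last sum are nonnegative, since cosine is $1$-Lipschitz. Fix $\eta$ so small that the matrix in square brackets is positive definite. Diagonalizing it and normalizing the nonzero $\xi$, we obtain
\[
\nabla^2g(y)=\sum_l w_l(\langle v_l,y\rangle)\,v_l\otimes v_l\quad\text{for }|y|<\eta,
\]
with unit vectors $v_l\in u^\perp$ and continuous $w_l:[-\eta,\eta]\to[0,\infty)$ such that $\sum_l\max w_l<\infty$. The function
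\[
h(x):=\frac12\sum_l\int_{-\eta}^{\eta}|\langle v_l-tu,x\rangle|\,w_l(t)\,dt
\]
is the support function of a zonoid $Z_0$. We have $\langle v_l-tu,u+y\rangle=\langle v_l,y\rangle-t$, and $r\mapsto\frac12\int_{-\eta}^\eta|r-t|w_l(t)\,dt$ has second derivative $w_l(r)$ for $|r|<\eta$. So $h(u+y)$ and $g(y)$ have the same Hessian for $|y|<\eta$. The difference $g(y)-h(u+y)$ is thus affine there, and it equals $\langle z,u+y\rangle$ for some $z\in\R^n$. By homogeneity, $Z=Z_0+z$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bf}]
The constant $\phi_0=\phi(\{0\})$ is nonnegative. For $j\ge1$ the valuation $\phi_j$ vanishes on points, so it is enough to show that $\phi_j(K)\le\phi_j(L)$ for $K\subseteq L$. For $j=1$ this is Lemma \ref{zonoid}, so let $n\ge j\ge2$.

Smooth bodies within distance $\epsilon$ of $K$ and of $L+2\epsilon B^n$ are still nested, so by continuity we may assume that $K$ and $L$ are smooth. With $f=h_L-h_K\ge0$ and $M_t=(1-t)K+tL$,
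\[
\phi_j(L)-\phi_j(K)=j\int_0^1\bar\phi_j(f,M_t,\dots,M_t)\,dt.
\]
Fix $t$. The body $M_t$ is smooth, so by Lemma \ref{loczon} there are a finite open cover $\{U_a\}$ of $S^{n-1}$ and zonoids $Z_a$ with $h_{Z_a}=h_{M_t}$ on $U_a$. Let $\{\chi_a\}$ be a smooth partition of unity with $\supp\chi_a\subseteq U_a$. By Lemmas \ref{local} and \ref{zonoid},
\[
\bar\phi_j(f,M_t,\dots,M_t)=\sum_a\bar\phi_j(\chi_af,Z_a,\dots,Z_a)\ge0.\qedhere
\]
\end{proof}

\end{document}
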